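# A greedy proof of Dougherty's theorem on congruences with Baire pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dougherty proved that every weak, consistent system of congruences can be solved by nonmeager sets with the property of Baire, in any Polish space with a sufficiently free action of a free group. We give a short, self-contained proof. We cover a comeager set by a sequence of sparse sets, fixed in advance, and colour them in turn, giving each point the least colour still possible. One counting inequality shows that simultaneous choices never conflict.

## 1. Introduction

### The theorem

Let $C=\{1,\dots,r\}$, and write $L^c=C\setminus L$. A *system of congruences* is a list of pairs $(L_i,R_i)$, $1\le i\le m$, of subsets of $C$. Let $\sim$ be the least equivalence relation on subsets of $C$ such that $L_i\sim R_i$ and $L_i^c\sim R_i^c$ for all $i$. Let $\preceq$ be the least transitive relation containing $\sim$ and $\subseteq$. The system is

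- *weak* if $L\sim L^c$ never holds;
- *consistent* if $L\preceq R$ never holds with $R\subsetneq L$;
- *nonredundant* if no relation $L_i\sim R_i$ follows from the other pairs. In particular, $L_i\ne R_i$.

Let a group $G$ act on a space $X$ by homeomorphisms, and write $A_L=\bigcup_{k\in L}A_k$. A *solution* is a partition $A_1,\dots,A_r$ of $X$ such that for each $i$ some $g_i\in G$, called a *witness*, satisfies $g_iA_{L_i}=A_{R_i}$. In a *quasi-solution*, disjointness, covering and these equations are required only modulo meager sets. The action is *locally commutative* if every point stabilizer is abelian.

**Theorem** (Dougherty [8, Theorems 2.1 and 2.4]). *Let $G$ be a countable group of homeomorphisms of a nonempty Polish space $X$, acting freely on a comeager set. Let $f_1,\dots,f_m\in G$, $m\ge1$, freely generate a free subgroup. Consider a weak, consistent system of $m$ congruences.*

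*(a) The system has a quasi-solution by nonempty open sets.*

*(b) If the action is locally commutative, the system has a solution by nonmeager sets with the property of Baire.*

*If the system is nonredundant, then in both parts $f_i$ can be taken as the witness for the $i$-th congruence.*

### Earlier proofs

Solutions by arbitrary sets are due to Robinson [13] and Dekker [6]. I know of three routes to solutions with the property of Baire.

1. Dougherty [8] uses the method of Dougherty and Foreman [9]. He builds open sets in stages and propagates the consequences of each choice. At every stage he must prove again that an auxiliary graph of "active links" has finite components.

2. Conley, Marks and Unger [4] gave another proof, which also covers free Borel actions. They decompose a comeager part of the orbit graph into finite "spindly" trees, by an induction that controls diameters and distances at all scales. They then decompose these trees into suitably ordered long paths and colour the paths.

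3. Bernshteyn characterized the local problems on regular trees that have Baire measurable solutions; see Brandt et al. [3], and [2] for free groups. Together with Lemma 1 below, this method also applies to congruences. It requires the construction of a *toast*, a nested family of well-separated finite sets that goes back to Conley and Miller [5], and then an argument that extends colourings through the toast.

### What is new

The theorem is Dougherty's, and the contribution here is the proof. Each route above builds a system of finite pieces and keeps their geometry under control. We show that this step can be omitted, because the plain greedy algorithm works. Apart from being Borel, the partial colouring is required only to have every finite part extendable, a condition that any construction must satisfy.

The new ingredients are Lemmas 2 and 3. A minimal non-extendable colouring occupies a fixed proportion of the tree that it spans, and a union of sufficiently sparse sets leaves no room for this.

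The other ingredients are known, and we prove them too. Lemma 1 is essentially Claims 1–3 in the proof of [8, Theorem 2.1], in the form used in [4]. Making simultaneous choices along increasingly sparse sets comes from the work of Marks and Unger [11] on matchings, where a quantitative Hall condition is carried through the induction. Linear bounds for minimal non-extendable configurations are a familiar idea in graph colouring [12]. Section 5 is Robinson's argument.

Sections 2–5 are the complete proof. They use only the Baire category theorem, the Baire property of Borel sets, and the fundamental group of a graph. Section 6 is a supplement on the sphere.

## 2. Colourings and long paths

Delete redundant congruences one at a time. This does not change $\sim$, and the deleted congruences are witnessed by products of the remaining witnesses and their inverses. If no congruence remains, the theorem is trivial, since $X$ is infinite and so contains $r$ disjoint nonempty open sets. We may therefore assume that the system is nonredundant and $m\ge1$.

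The sets $L_i,L_i^c,R_i,R_i^c$ are then all nonempty. For example, if $L_i=\varnothing$, consistency gives $R_i=\varnothing=L_i$.

Let $F=\langle f_1,\dots,f_m\rangle$. A *letter* is an element $s=f_i^{\pm1}$. Put $(L_s,R_s)=(L_i,R_i)$ if $s=f_i$, and $(L_s,R_s)=(R_i,L_i)$ if $s=f_i^{-1}$. A sequence of letters is *reduced* if no letter is immediately followed by its inverse.

Make $X$ a graph with one edge from $x$ to $f_ix$ for each $x$ and $i$, allowing loops and multiple edges. Its components are the $F$-orbits, and the free orbits are trees. A colouring $c$ with values in $C$ is *legal* on the edge from $x$ to $sx$ if
$$c(x)\in L_s\iff c(sx)\in R_s. \tag{1}$$
The colour classes of a legal colouring of $X$ form a solution with witnesses $f_i$.

Any colour at one end of a tree edge is compatible with some colour at the other end. Colouring outwards gives:

**(E)** *A legal colouring of a subtree of a tree extends to the whole tree.*

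For $\varnothing\ne S\subsetneq C$, call $[S]=\{S,S^c\}$ a *split*. Let $H$ be the graph on splits with one edge from $[L_i]$ to $[R_i]$ for each $i$. Suppose edge $i$ lies on a cycle, possibly a loop. Then the other congruences imply $L_i\sim R_i$ or $L_i\sim R_i^c$. The first contradicts nonredundancy. The second gives $R_i\sim R_i^c$, contradicting weakness.

So $H$ is a forest. A nontrivial closed walk in a forest must backtrack, which gives:

**(F)** *No reduced sequence $s_1,\dots,s_n$, $n\ge1$, satisfies $[R_{s_j}]=[L_{s_{j+1}}]$ for all $j$ modulo $n$.*

Put $N=2^r$.

**Lemma 1.** *On a path of length at least $N$, any colours at the two ends extend to a legal colouring of the path.*

*Proof.* Let the path be $x_0,\dots,x_n$, where $x_j=s_jx_{j-1}$. The sequence $s_1,\dots,s_n$ is reduced. Fix the colour of $x_0$. Let $S_j\neq\varnothing$ be the set of colours that $x_j$ can then receive in a legal colouring of $x_0,\dots,x_j$.

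If some $S_{j-1}$ meets both $L_{s_j}$ and $L_{s_j}^c$, then $S_j=\dots=S_n=C$, and we are done. Otherwise, (1) shows that for every $j$ there is a set $B_j$ with
$$S_{j-1}\subseteq B_j\sim S_j,\qquad [B_j]=[L_{s_j}],\qquad [S_j]=[R_{s_j}].$$
Since $n\ge2^r$, we have $S_p=S_q$ for some $p<q$. The closed chain
$$S_p\subseteq B_{p+1}\sim S_{p+1}\subseteq\dots\subseteq B_q\sim S_q=S_p$$
gives $B_j\preceq S_{j-1}$ for $p<j\le q$. By consistency, $B_j=S_{j-1}$ for these $j$. Thus $s_{p+1},\dots,s_q$ contradicts (F). ∎

## 3. Minimal obstructions

Let $Y$ be the union of the free $F$-orbits. It is an $F$-invariant comeager $G_\delta$ set.

An *obstruction* is a colouring of a finite subset of one free orbit that does not extend to a legal colouring of that orbit. We regard colourings as sets of pairs. Every obstruction contains a minimal one. By (E), every obstruction has at least two points.

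**Lemma 2.** *Let $P$ be the domain of a minimal obstruction, and let $T$ be the smallest subtree containing $P$. Then $T$ has fewer than $2N|P|$ edges.*

*Proof.* Mark the points of $P$ and the vertices of degree at least $3$ in $T$. All leaves of $T$ lie in $P$, and $T$ has fewer vertices of degree at least $3$ than leaves. So fewer than $2|P|$ vertices are marked. They cut $T$ into fewer than $2|P|$ paths with unmarked interiors. It suffices to show that each of these paths has length less than $N$.

Suppose one has length at least $N$. Deleting its edges and interior vertices leaves two subtrees, which divide $P$ into two nonempty parts. By minimality, the given colours on each part extend to a legal colouring of its subtree. Lemma 1 fills in the deleted path, and (E) extends the result to the orbit. This is impossible for an obstruction. ∎

Call a subset of $Y$ *$d$-separated* if any two distinct points of it are at graph distance at least $d$. Points in different orbits are at infinite distance. Put
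$$d_j=2^{j+2}N,\qquad\text{so that}\qquad\sum_{j\ge1}\frac1{d_j}=\frac1{4N}.$$

**Lemma 3.** *Suppose $U_j\subseteq Y$ is $d_j$-separated for $1\le j\le n$. Then a minimal obstruction with domain $P\subseteq U_1\cup\dots\cup U_n$ has at most one point in $U_n$.*

*Proof.* Suppose it has two. Let the tree $T$ of Lemma 2 have $e$ edges. Then $e\ge d_n$. We claim that
$$|P\cap U_j|\le 2e/d_j\qquad(1\le j\le n).$$
If $|P\cap U_j|\le1$, this holds because $e\ge d_j$. Otherwise, take a closed walk of length $2e$ around $T$, and select one visit to each point of $P\cap U_j$. These visits cut the walk into $|P\cap U_j|$ arcs, each of length at least $d_j$. This proves the claim.

Summing over $j$ gives $|P|\le e/(2N)$, contrary to Lemma 2. ∎

## 4. The greedy colouring, and proof of (a)

**The sparse sets.** The points of a finite $d$-separated set $\{z_1,\dots,z_t\}\subseteq Y$ have disjoint open neighbourhoods in $Y$ whose union is $d$-separated. Indeed, $gz_k\ne z_l$ for all $k,l$ and all $g\in F$ of word length between $1$ and $d-1$. These finitely many inequalities persist on small neighbourhoods.

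Apply this first to $r$ points of $Y$ at mutual distances at least $d_1$. We obtain a $d_1$-separated set $U_1=V_1\sqcup\dots\sqcup V_r$, with each $V_k$ nonempty and open in $Y$. Next, take a dense sequence $y_2,y_3,\dots$ in $Y$, and let $U_n$ be a $d_n$-separated open neighbourhood of $y_n$ in $Y$.

The set $U=\bigcup_nU_n$ is dense and open in $Y$. Hence
$$Z=\bigcap_{g\in F}gU$$
is an $F$-invariant comeager Borel subset of $X$.

**The algorithm.** Call a partial colouring of $Y$ *safe* if it contains no obstruction. We define safe Borel colourings $c_1\subseteq c_2\subseteq\cdots$, where $c_n$ has domain $U_1\cup\dots\cup U_n$.

Let $c_1$ equal $k$ on $V_k$. It is safe by Lemma 3, since obstructions have at least two points. For $n\ge2$, use this rule:

> Give every uncoloured $x\in U_n$ the least colour $k$ such that $c_{n-1}\cup\{(x,k)\}$ is safe.

*Such a colour exists.* Otherwise, for each $k$ there is an obstruction $p_k\subseteq c_{n-1}\cup\{(x,k)\}$, and it must contain $(x,k)$. The union of the sets $p_k\setminus\{(x,k)\}$ is a finite part of $c_{n-1}$ in the orbit of $x$. It therefore extends to a legal colouring $b$ of that orbit. But then $b$ extends the obstruction $p_{b(x)}$.

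*The colouring $c_n$ is safe.* By Lemma 3, a minimal obstruction contained in $c_n$ has at most one newly coloured point. So it lies in $c_{n-1}$ or in some $c_{n-1}\cup\{(x,c_n(x))\}$. All of these are safe.

*The colouring $c_n$ is Borel.* For $g_1,\dots,g_t\in F$, whether
$$\{(x,k),(g_1x,k_1),\dots,(g_tx,k_t)\}$$
is an obstruction does not depend on $x\in Y$. So the condition that $k$ is rejected at $x$ is a countable disjunction of Borel conditions of the form "$c_{n-1}(g_lx)=k_l$ for all $l\le t$".

**Conclusion.** Let $c=\bigcup_nc_n$. It is legal on $Z$, because the colours at the ends of an illegal edge would form an obstruction in some $c_n$. Thus the Borel sets $A_k=Z\cap c^{-1}(k)$ partition $Z$ and satisfy $f_iA_{L_i}=A_{R_i}$. Each $A_k$ contains $Z\cap V_k$, so it is nonmeager.

Replace each $A_k$ by an open set that differs from it by a meager set. These open sets are nonempty. Since homeomorphisms preserve meagerness, they form a quasi-solution with witnesses $f_i$. This proves (a). ∎

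## 5. The remaining orbits, and proof of (b)

Assume the action is locally commutative. It suffices to show that every $F$-orbit has a legal colouring. We then keep $c$ on $Z$ and choose a legal colouring of each orbit outside $Z$. This adds only a meager set to each $A_k$, so the pieces remain nonmeager and have the property of Baire.

The fundamental group of the graph on an orbit is isomorphic to a point stabilizer in $F$, so it is abelian. Hence the graph has at most one cycle. If it has none, use (E). Otherwise it is enough to colour the cycle, since (E) handles the trees attached to it.

Write the cycle as $x_0,\dots,x_n=x_0$, where $x_j=s_jx_{j-1}$. By (F), we can choose the starting point so that $[R_{s_n}]\ne[L_{s_1}]$. Since these splits differ, some $B\in\{L_{s_1},L_{s_1}^c\}$ meets both $R_{s_n}$ and $R_{s_n}^c$.

We will choose the colour of $x_0$ in $B$. This already fixes the left side of (1) on the first edge, so we can colour $x_1,\dots,x_{n-1}$ legally in turn. The last edge then requires the colour of $x_0$ to lie in a specified one of $R_{s_n}$ and $R_{s_n}^c$, and $B$ contains such a colour. The argument includes the case $n=1$.

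This proves (b) and completes the proof of the Theorem. ∎

## 6. Supplement: the sphere

The method also gives the known characterizations on $S^2$. Part (i) below follows from [8] and is stated in [4]. Part (ii) is in [8, Sections 3 and 4], and is the Baire version of a theorem of Adams [1]. The necessity argument and the choice of isometries of order four are Dougherty's.

We use two classical results.

- Every free product of finitely many cyclic groups embeds in $SO(3)$ [7].
- In such a free product, abelian subgroups are cyclic, and elements of finite order are conjugate into a factor [10, Chapter 4].

**Corollary.** *A system has a solution on $S^2$ by nonmeager sets with the property of Baire*

*(i) with rotations as witnesses if and only if it is weak and consistent;*

*(ii) with isometries as witnesses if and only if it is consistent.*

*Proof of necessity.* A rotation has a fixed point, so it cannot map a set onto its complement. This gives weakness in (i).

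Let $O_L$ be the largest open set in which $A_L$ is comeager, and let $\mu(L)$ be its area. Then $L\preceq R$ implies $\mu(L)\le\mu(R)$. If $R\subsetneq L$ and $k\in L\setminus R$, then $O_R$ and $O_{\{k\}}\ne\varnothing$ are disjoint open subsets of $O_L$. So $\mu(R)<\mu(L)$, which gives consistency.

*Proof of sufficiency.* For (i), apply the Theorem to a free group of rotations. It acts locally commutatively, and freely off a countable set.

For (ii), we adapt Sections 2–5 as follows.

*The system.* Discard identity congruences, form $H$, and choose a spanning tree in each component. Given the congruences in these trees, any other congruence $i$ is either redundant or equivalent to $R_i\sim R_i^c$. Moreover, the statements $S\sim S^c$ for $[S]$ in one component are all equivalent. So, without changing $\sim$, we may assume that $H$ is a forest with at most one loop added to each component, and that $R_i=L_i^c$ for each loop $i$.

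*The group.* Choose rotations $\rho_i$ that generate the free product of the groups $\langle\rho_i\rangle$, where $\rho_i$ has order $4$ for loops and infinite order otherwise. Put $f_i=-\rho_i$ for loops and $f_i=\rho_i$ otherwise. The homomorphism $g\mapsto\det(g)g$ sends $f_i$ to $\rho_i$, which has the same order. So $F=\langle f_1,\dots,f_m\rangle$ is the same free product.

The involutions in $F$ are conjugates of the rotations $f_i^2$, for loops $i$. Hence $F$ contains no reflection, and only its rotations have fixed points. Its stabilizers are therefore abelian, hence cyclic, and it acts freely off a countable set.

*The graph.* For a loop $i$, each $\langle f_i\rangle$-orbit has $2$ or $4$ points. Replace its $f_i$-edges by a new vertex, a *hub*, joined to those points. A colour of the hub is one of the two ways to label the points alternately by $L_i$ and $L_i^c$. An edge from the hub to a point is legal if the point's colour belongs to its label.

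Legal colourings again give solutions, and (E) holds. Free orbits are trees, by the normal form for free products. The graph of any other orbit has at most one cycle, because its fundamental group is a quotient of the stabilizer.

Regard a passage through a hub as a single letter $s=f_i^t$, $1\le t\le3$. Put $L_s=L_i$, and put $R_s=L_i$ for even $t$ and $R_s=L_i^c$ for odd $t$. The hub can be coloured to make this passage legal exactly when (1) holds. Paths and cycles now read reduced sequences in which no two consecutive letters come from the same loop.

If such a sequence traces a walk in $H$, that walk uses a loop at most once. Otherwise, between two successive uses there would be a nontrivial closed walk in a forest without backtracking. In place of (F) we therefore have:

**(F′)** *Such a walk visits no vertex of $H$ three times.*

*The colouring.* Lemma 1 holds with $N=2^{r+2}+2$. If an end of the path is a hub, first colour its neighbour legally and drop the hub. The remaining path reads at least $2^{r+1}$ letters, so some set occurs three times among the $S_j$. Take $p$ and $q$ to be its first and last occurrences. The proof of Lemma 1 then contradicts (F′).

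Sections 3 and 4 use the system only through (E) and Lemma 1. They apply with distances measured in the new trees, with obstructions supported on points of the sphere, and with the first $r$ points chosen in distinct free orbits. They produce a Borel colouring of $Z$ that satisfies (1) and has nonmeager colour classes.

Finally, suppose an orbit contains a cycle. Going around it twice and applying (F′) shows that the incoming and outgoing splits differ at some point of the cycle. Colour its points as in Section 5, then its hubs, and then the attached trees. Orbits without a cycle are coloured by (E). As in Section 5, this completes the solution. ∎
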